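\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Tits-type alternative for affine surfaces]{An elementary proof of the Tits-type alternative for affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
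Arzhantsev and Zaidenberg showed that a group of automorphisms of a complex affine surface generated by finitely many $\Ga$-subgroups is a metabelian unipotent algebraic group unless it contains a nonabelian free subgroup. Both of their proofs go through the Tits alternative for the plane Cremona group. We give a short direct proof, valid over every algebraically closed field of characteristic zero. It is based on the action of a point stabilizer on tangent directions and on Lie's integrating factor, and it uses no form of the Tits alternative.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Varieties are irreducible, but need not be smooth or normal. A \emph{$\Ga$-subgroup} of $\Aut(X)$ is the image of a nontrivial regular action of the additive group $\Ga$ on a variety $X$. For affine $X$, the velocity field of such an action is a nonzero locally nilpotent derivation (LND) of $\cO(X)$, and the action is its exponential.

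By a theorem of Tits~\cite{Tit72}, a linear group over $\kk$ without nonabelian free subgroups is virtually solvable. Arzhantsev and Zaidenberg found a sharper alternative for groups generated by finitely many $\Ga$-subgroups, first for root subgroups on toric varieties~\cite{AZ22} and then for arbitrary $\Ga$-subgroups on surfaces. For $\kk=\CC$ the following is the main theorem of~\cite{AZ23}.

\begin{thm}[Arzhantsev--Zaidenberg]\label{thm:main}
Let $U_1,\ldots,U_n$ be $\Ga$-subgroups of the automorphism group of an affine surface $X$ over $\kk$. If $G=\langle U_1,\ldots,U_n\rangle$ has no nonabelian free subgroup, then it is a metabelian unipotent affine algebraic group acting regularly on $X$.
\end{thm}

Two proofs are given in~\cite{AZ23}. The first rests on the Tits alternative for birational groups of surfaces~\cite{Can11,Ure21}, on the description of nilpotent and solvable subgroups of the Cremona group~\cite{Des07,Des15,Ure21}, and on Lamy's classification of subgroups of $\Aut(\A^2_\CC)$~\cite{Lam01}. The second \cite[Section~6]{AZ23} works over $\kk$, given the Tits alternative for finitely generated subgroups of $\Bir(\PP^2_\kk)$. It deduces that $G$ is solvable and then applies the algebraicity theorem of Kraft and Zaidenberg~\cite[Theorem~B]{KZ22}. The theory of solvable groups of automorphisms has since been developed further, see~\cite{CKRS26,PZ26}. However, we know of no earlier argument that obtains the solvability of $G$ on an arbitrary affine surface without the Cremona group.

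The proof below uses none of these results. Nor does it need the theorems of Tits, Jung--van der Kulk and Rentschler, or resolution of surface singularities. If the LNDs of the $U_i$ are proportional, then they commute (Section~\ref{sec:prop}). Otherwise $G$ has an open orbit, and we look at two actions on a projective line (Section~\ref{sec:open}). The first is the action of a point stabilizer on tangent directions. Its image is not all of $\PGL_2(\kk)$, and this gives an invariant line field on a cover $Y$ of the orbit. A short computation shows that the line field is tangent to a fibration $Y\to\PP^1$. The second action is that of $G$ on the base. Again the image is not all of $\PGL_2(\kk)$, and this forces $Y$ to be an affine plane on which $G$ is unitriangular.

Several ingredients are borrowed. Lemma~\ref{lem:orbit} is due to Ramanujam. Reading off invariant line fields from the isotropy representation, and turning a symmetry of a line field into an integrating factor, are classical ideas of Lie. For symmetries of foliations on algebraic surfaces see~\cite{CF03,PS02}. The last two steps, which trivialize a fibration by a $\Ga$-action and bound the degrees of triangular maps, are adapted from the proofs of Theorem~4.1 and Proposition~2.1 in~\cite{AZ23}.

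\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is an affine surface and $G=\langle U_1,\ldots,U_n\rangle\subset\Aut(X)$ is generated by $\Ga$-subgroups. We write $U_i=\{u_i(t)\mid t\in\kk\}$ and denote by $\p_i$ the velocity field of $u_i(t)$.

\subsection{Orbits}
A \emph{$G$-variety} is a variety on which $G$ acts by automorphisms in such a way that each $U_i$ acts regularly. We include the short proof of the next lemma, see \cite[Lemma~2]{Ram64} and \cite[Proposition~1.3]{AFKKZ13}.

\begin{lem}\label{lem:orbit}
Every orbit $Gz$ in a $G$-variety is locally closed, irreducible and smooth.
\end{lem}

\begin{proof}
The sets $U_{i_1}\cdots U_{i_m}z$ are irreducible and constructible. Choose one, say $S$, of maximal dimension. As $S\subset U_iS$, we have $\overline{U_iS}=\overline S$ for all $i$, so $\overline S$ is $G$-stable. The set $S$ contains a nonempty open subset $W$ of $\overline S$. Therefore $Gz=\bigcup_{g\in G}gW$ is open in $\overline S$. It is smooth because it is homogeneous.
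\end{proof}

\subsection{Classical facts}
Recall that a locally closed subgroup of an algebraic group is closed. We also use the following textbook facts.

\begin{enumerate}
\item[(F1)] The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free subgroup of rank two in $\PGL_2(\kk)$. Lifting these generators, one finds such a subgroup in any group that surjects onto $\PGL_2(\kk)$.

\item[(F2)] If $p_1,p_2,p_3\in\PP^1$ are distinct, then $A\mapsto(Ap_1,Ap_2,Ap_3)$ is an open embedding $\PGL_2(\kk)\hookrightarrow(\PP^1)^3$.

\item[(F3)] A proper closed subgroup of $\PGL_2(\kk)$ has a finite orbit on $\PP^1$. Indeed, its identity component has dimension at most $2$, so it is solvable and fixes a point by the Lie--Kolchin theorem.

\item[(F4)] A $\Ga$-subgroup of $\PGL_2(\kk)$ is conjugate to the group of translations. Two distinct $\Ga$-subgroups are simultaneously conjugate to the upper and the lower unitriangular groups, so they generate $\PGL_2(\kk)$.

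\item[(F5)] A smooth curve which receives a nonconstant rational map from $\A^2$ is an open subset of $\PP^1$ (restrict to a line and apply L\"uroth's theorem). If the map is a morphism and the curve is not complete, then the curve is $\A^1$, since it has no nonconstant invertible function.

\item[(F6)] Let $R$ be the kernel of a nonzero LND of $\cO(X)$, and let $L$ be the fraction field of $R$. Then $L\otimes_R\cO(X)$ is a polynomial ring $L[s]$ in one variable. This is the local slice construction, see~\cite[Chapter~1]{Fre17}.
\end{enumerate}

\section{The case of proportional derivations}\label{sec:prop}

This case is well known.

\begin{prop}\label{prop:abelian}
If $\p_1,\ldots,\p_n$ are pairwise proportional over $\kk(X)$, then $G$ is a vector group acting regularly on $X$.
\end{prop}

\begin{proof}
The $\p_i$ have the same kernel $R$ in $\cO(X)$. In the notation of (F6), each of them extends to a locally nilpotent $L$-derivation $q_i(s)\,d/ds$ of $L[s]$. Here $q_i\in L$, for otherwise all the iterates $\p_i^m(s)$ would have positive degree. Hence the $\p_i$ commute, and the vector group $U_1\times\cdots\times U_n$ acts regularly on $X$ with image $G$. The kernel of this action is a closed subgroup, hence a linear subspace. Any complementary subspace maps isomorphically onto $G$.
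\end{proof}

\section{The case of an open orbit}\label{sec:open}

For $d\ge0$ let $J_d$ be the group of transformations of $\A^2$ of the form
\[
(h,z)\longmapsto\bigl(h+c,\ z+p(h)\bigr),\qquad c\in\kk,\quad p\in\kk[h],\quad \deg p\le d.
\]
It is an affine algebraic group. It is unipotent, since it acts faithfully by unitriangular matrices on the span of $1,h,\ldots,h^d,z$. It is metabelian, since $c$ defines a homomorphism $J_d\to\Ga$ with abelian kernel.

\begin{prop}\label{prop:open}
Suppose that $\p_1$ and $\p_2$ are not proportional over $\kk(X)$ and that $G$ has no nonabelian free subgroup. Then $G$ can be identified with a closed subgroup of some $J_d$, and this algebraic group acts regularly on $X$.
\end{prop}

We need two lemmas. A \emph{line field} on a smooth surface $Y$ is a line subbundle $\cF\subset TY$. A \emph{first integral} of $\cF$ is a function $f\in\kk(Y)$ such that $df$ vanishes on $\cF$.

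\begin{lem}\label{lem:cover}
Under the hypotheses of Proposition~\ref{prop:open} there exist a smooth surface $Y$ which is a $G$-variety with a single orbit, an equivariant \'etale morphism $\pi\colon Y\to X$, and a $G$-invariant line field $\cF$ on $Y$.
\end{lem}

\begin{proof}
Take a smooth point $x\in X$ at which $\p_1$ and $\p_2$ are linearly independent. Then $U_1U_2x$ is dense in $X$, so the orbit $O=Gx$ is open and smooth by Lemma~\ref{lem:orbit}. The bundle $P\to O$ of lines in the tangent spaces of $O$ is a $G$-variety. Let $H$ be the image of the stabilizer $G_x$ in $\Aut(P_x)\cong\PGL_2(\kk)$, where $P_x$ is the fiber over $x$.

Fix distinct points $\ell_1,\ell_2,\ell_3\in P_x$. By (F2), $H$ is the preimage of the $G$-orbit of $(\ell_1,\ell_2,\ell_3)$ under the morphism
\[
\Aut(P_x)\to P\times P\times P,\qquad A\mapsto(A\ell_1,A\ell_2,A\ell_3).
\]
So the subgroup $H$ is locally closed by Lemma~\ref{lem:orbit}, and therefore closed. It is proper by (F1). By (F3) it has a finite orbit $H\ell\subset P_x$.

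Put $Y=G\ell\subset P$, and let $\pi\colon Y\to O$ be the projection. It is surjective, and its fibers are the translates of the finite set $H\ell$. Thus $Y$ is a smooth surface, by Lemma~\ref{lem:orbit}. The locus where $\pi$ is \'etale is $G$-stable, and it is nonempty in characteristic zero, so it is all of $Y$. Hence $TY\cong\pi^*TO$ equivariantly. Each point $y\in Y$ is a line in $T_{\pi(y)}O$, and these lines form a $G$-invariant line subbundle $\cF$ of $\pi^*TO\cong TY$.
\end{proof}

\begin{lem}\label{lem:integral}
Let $u_1,u_2$ be $\Ga$-actions on a smooth surface $Y$ whose velocity fields $\p_1,\p_2$ are linearly independent at a general point. Then every line field $\cF$ invariant under both actions has a nonconstant first integral.
\end{lem}

\begin{proof}
We may assume that $\p_1$ is not everywhere tangent to $\cF$. There is then a unique rational $1$-form $\omega$ which vanishes on $\cF$ and satisfies $\omega(\p_1)=1$. Since $u_1(s)$ preserves $\cF$ and $\p_1$, it preserves $\omega$. Put $a=\omega(\p_2)\in\kk(Y)$.

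Choose a point $y$ at which $\omega$ is regular and $\p_1,\p_2$ are independent. The morphism
\begin{equation}\label{eq:phi}
\varphi\colon\A^2\to Y,\qquad \varphi(s,t)=u_1(s)u_2(t)y,
\end{equation}
is \'etale at the origin, hence dominant. Its partial derivative in $s$ is the value of $\p_1$ at $\varphi(s,t)$. Its partial derivative in $t$ is the image under $u_1(s)$ of the value of $\p_2$ at $u_2(t)y$. The invariance of $\omega$ therefore gives
\begin{equation}\label{eq:pullback}
\varphi^*\omega=ds+a\bigl(u_2(t)y\bigr)\,dt .
\end{equation}
The coefficient of $dt$ depends on $t$ only. So $\varphi^*\omega$ is closed, and hence $d\omega=0$.

Suppose that $a$ is nonconstant. The form $\omega/a$ vanishes on $\cF$ and takes the value $1$ on $\p_2$. By the same argument with the two actions interchanged, it is closed too. Thus
\[
0=d(\omega/a)=-a^{-2}\,da\wedge\omega ,
\]
which means that $a$ is a first integral.

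Suppose that $a$ is constant. View $\kk(s,t)$ as a finite extension of $\kk(Y)$ via $\varphi^*$. Then \eqref{eq:pullback} reads $\omega=d\lambda$ with $\lambda=s+at$. As $\omega$ is defined over $\kk(Y)$, every conjugate of $\lambda$ in a Galois closure of this extension also has differential $\omega$. The average $f$ of these conjugates lies in $\kk(Y)$ and satisfies $df=\omega$. So $f$ is a nonconstant first integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Take $Y$, $\pi$ and $\cF$ from Lemma~\ref{lem:cover}. Since $\pi$ is dominant and equivariant, $G$ acts faithfully on $Y$, and the velocity fields of $U_1$ and $U_2$ are independent at a general point of $Y$. So Lemma~\ref{lem:integral} applies, and we also have a dominant morphism $\varphi\colon\A^2\to Y$ as in~\eqref{eq:phi}.

\smallskip
\emph{Step 1: an equivariant fibration.}
The first integrals of $\cF$ form a $G$-stable subfield $E$ of $\kk(Y)$, and $E\ne\kk$ by Lemma~\ref{lem:integral}. The differentials of any two elements of $E$ are proportional, so $E$ is the function field of a curve. This curve is dominated by $\A^2$, so $E=\kk(h)$ for some $h$, by (F5). Hence there is a homomorphism $\rho\colon G\to\PGL_2(\kk)$ with
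\[
h\circ g=\rho(g)\circ h\qquad\text{for all } g\in G.
\]
The domain of definition of $h\colon Y\dashrightarrow\PP^1$ is thus $G$-stable, so $h$ is a morphism.

\smallskip
\emph{Step 2: $G$ acts on the base by translations.}
Choose $y_1,y_2,y_3\in Y$ with distinct images under $h$. The points $\rho(u_i(t))\,h(y_j)=h(u_i(t)y_j)$ depend regularly on $t$. By (F2), $t\mapsto\rho(u_i(t))$ is a morphism, so $\rho(U_i)$ is either trivial or a $\Ga$-subgroup. By (F1), $\rho$ is not surjective. By (F4), all the nontrivial $\rho(U_i)$ coincide, and after a change of coordinate on $\PP^1$ we have
\[
h\circ u_i(t)=h+c_it,\qquad c_i\in\kk .
\]
The image $h(Y)$ is a single $\rho(G)$-orbit and is not a point. Hence $h(Y)=\A^1$ and $c_l\neq0$ for some $l$. We rescale $h$ so that $c_l=1$.

\smallskip
\emph{Step 3: $Y$ is a plane.}
Put $\Gamma=h^{-1}(0)$. The morphism
\[
\A^1\times\Gamma\to Y,\qquad (t,y)\mapsto u_l(t)y,
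\]
is an isomorphism, with inverse $y\mapsto\bigl(h(y),\,u_l(-h(y))y\bigr)$. So $\Gamma$ is a smooth irreducible curve, and $\varphi$ induces a dominant morphism $\A^2\to\Gamma$. The curve $\Gamma$ is not complete, because $\pi$ maps it with finite fibers to the affine surface $X$. By (F5), $\Gamma\cong\A^1$. Thus $Y=\A^2$, with coordinates $(h,z)$.

\smallskip
\emph{Step 4: $G$ is closed in some $J_d$.}
In these coordinates
\[
u_i(t)(h,z)=\bigl(h+c_it,\ Q_i(t,h,z)\bigr)
\]
with $Q_i$ a polynomial. For all fixed $t$ and $h$, the map $z\mapsto Q_i(t,h,z)$ is an automorphism of $\A^1$. So $Q_i=\alpha_i(t,h)z+\beta_i(t,h)$, where the polynomial $\alpha_i$ has no zeros. Hence $\alpha_i$ is constant, and setting $t=0$ gives $\alpha_i=1$.

Choose $d$ bounding the degrees of $\beta_1,\ldots,\beta_n$. Then each $u_i$ is a morphism $\Ga\to J_d$. Therefore $G\subset J_d$, and left multiplication makes $J_d$ a $G$-variety. The subgroup $G$ is the orbit of the identity. By Lemma~\ref{lem:orbit} it is locally closed, hence closed.

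Finally, $\pi^*$ identifies $\cO(X)$ with a $G$-stable subalgebra of the rational $G$-module $\kk[h,z]$. So $\cO(X)$ is a rational $G$-module, that is, $G$ acts regularly on $X$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the $\p_i$ are pairwise proportional over $\kk(X)$, apply Proposition~\ref{prop:abelian}. Otherwise renumber them so that $\p_1$ and $\p_2$ are not proportional, and apply Proposition~\ref{prop:open}. Vector groups and closed subgroups of $J_d$ are metabelian unipotent affine algebraic groups, so the theorem holds in both cases.
\end{proof}

\begin{rems}
1. The absence of free subgroups was used only through (F1), once in Lemma~\ref{lem:cover} and once in Step~2. The proof therefore gives a more precise alternative. \emph{Either $G$ is a metabelian unipotent affine algebraic group, or $G$ has an open orbit $Gx\subset X$ and one of the groups $G$ and $G_x$ surjects onto $\PGL_2(\kk)$.}

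2. Arzhantsev and Zaidenberg conjecture that, with the word ``metabelian'' removed, Theorem~\ref{thm:main} holds in every dimension and characteristic~\cite[Introduction]{AZ23}. We make no claim about this. Lemma~\ref{lem:integral} uses both characteristic zero and the fact that a line field on a surface is defined by a single $1$-form.
\end{rems}

\end{document}
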